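\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\bxi}{{\boldsymbol \xi}}
\newcommand{\bgamma}{{\boldsymbol \gamma}}

\begin{document}

\title[Normal approximation with increasing number of projections]
{A short proof of the normal approximation for an increasing number of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inference for functional data is often based on the first $d$ principal
component scores of $N$ curves. To allow $d$ to grow with $N$, Fremdt,
Horv\'ath, Kokoszka and Steinebach approximated the partial sums of the scores
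by independent Wiener processes, with an error bound explicit in $d$. We give a
short, self--contained proof of their theorem. It uses no blocks, no rate in the
central limit theorem and no moment inequalities for sums. A bounded random
vector is carried from one observation to the next, and the approximation error
telescopes to the difference of two such vectors. The proof gives a sharper
bound, of a form due to Sakhanenko. As an application, we remove three of the
growth conditions on $d$ from the associated change--point test.
\end{abstract}

\maketitle

\section{\bf Introduction}\label{s:intro}

Samples of curves are usually analyzed after projection onto a few functional
principal components (FPC's); see \citet{ramsay} and \citet{HK}. When the
eigenvalues of the covariance operator decay slowly, there is no natural choice
for the number $d$ of components, and one would like a limit theory in which $d$
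grows with the sample size $N$. This paper concerns the approximation theorem on
which \citet{FHKS} built such a theory. We begin with an informal account of the
theorem and of our proof, and then turn to related work.

Let $\bxi_i\in\R^d$ contain the standardized scores of the $i$th curve. These
vectors are independent and identically distributed. Their coordinates are
uncorrelated but in general dependent, so they cannot be treated one at a time.
The theorem states that, under a third moment condition, the coordinates of
\[
N^{-1/2}\sum_{i=1}^{\lfloor Nx\rfloor}\bxi_i,\qquad 0\le x\le 1,
\]
are uniformly close to $d$ independent Wiener processes.

Our proof rests on one observation. Let $G$ be independent of $\bxi_i$, with a
smooth density spread over a cube of side of order $\sigma$. By Taylor's
formula, the law of $G+\bxi_i$ changes by only $O(E|\bxi_i|^3/\sigma^3)$ in total
variation if $\bxi_i$ is replaced by a standard normal vector. With high
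probability we can therefore write
\begin{equation}\label{e:idea}
G_{i-1}+\bxi_i=G_i+\bgamma_i,
\end{equation}
where $\bgamma_i$ is standard normal and $G_i$ is a copy of $G$ independent of
$\bgamma_i$. Because of this independence, $G_i$ can be used again at the next
step. Summing \eqref{e:idea} gives $\sum_{i\le k}(\bxi_i-\bgamma_i)=G_k-G_0$,
which is bounded by the side of the cube for all $k$ at once.

The proof of \citet{FHKS} starts from a bound of \citet{senatov} on the
Prokhorov--L\'evy distance in the central limit theorem, and from the coupling
theorem of \citet{strassen}. It converts the resulting tail bound into a variance
bound by the H\"older and Rosenthal inequalities, splits the sample into blocks,
and uses three maximal inequalities to control the errors across and within the
blocks. \citet{mies} also use blocks, which they couple by the martingale
embedding of \citet{eldan}. The results of \citet{einmahl} and \citet{GZ} allow
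moments of any order above two, but rest on the much harder Hungarian
construction. The closest result is that of \citet{sakhanenko}, which we discuss
in Section~\ref{s:approx}. None of these theorems is used here.

The individual tools in our proof are known. Taylor expansion with two matching
moments is the method of \citet{lindeberg}; \citet{yurinskii} combined it with
smoothing to couple a single sum. For maximal coupling see \citet{thorisson}.
Adding noise, coupling maximally and then sampling conditionally has been applied
to block sums, for instance in the preprint \citet{orrw}. Bounding all partial
sums by writing them as increments of a chain with a fixed marginal law is a
device from online discrepancy theory; see \citet{LSS} and, for a chain confined
to a cube, \citet{AT}. The cosine density in Lemma~\ref{l:smooth} and the bound
on its first derivative appear in Lemma~2.4 of \citet{GFL}, who attribute the
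density to Smirnov and Vershynin.

Section~\ref{s:approx} states the approximation and deduces the theorem of
\citet{FHKS} from it. Section~\ref{s:cp} gives the application to change--point
detection. The proof of the approximation is contained entirely in
Appendix~\ref{s:p-approx}. Appendix~\ref{s:p-cp} is needed only for the
application.

\section{\bf Uniform normal approximation}\label{s:approx}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of
$L^2[0,1]$, and $|\cdot|$ for the Euclidean norm. The observations are
\begin{equation}\label{e:model}
X_i=\mu+Z_i,\qquad 1\le i\le N,
\end{equation}
where $\mu\in L^2[0,1]$ and the $Z_i$ are random elements of $L^2[0,1]$.

\begin{assumption}\label{as-1}
The $Z_i$ are independent and identically distributed, and $EZ_1=0$.
\end{assumption}

\begin{assumption}\label{as-2}
$E\|Z_1\|^3<\infty$.
\end{assumption}

Let $\lambda_j$ and $v_j$ be the eigenvalues and orthonormal eigenfunctions of
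the operator with kernel ${\mathfrak c}(t,s)=EZ_1(t)Z_1(s)$.

\begin{assumption}\label{as-3}
$\lambda_1>\lambda_2>\cdots>0$.
\end{assumption}

The standardized scores and their partial sums are
\[
\xi_{i,j}=\lambda_j^{-1/2}\la Z_i,v_j\ra,\qquad
\bxi_i=(\xi_{i,1},\ldots,\xi_{i,d})^T,\qquad
S_{j,N}(x)=\frac1{N^{1/2}}\sum_{i=1}^{\lfloor Nx\rfloor}\xi_{i,j}.
\]
Given Wiener processes $W_{1,N},\ldots,W_{d,N}$, put
\[
\Delta_N=\max_{1\le j\le d}\ \sup_{0\le x\le1}|S_{j,N}(x)-W_{j,N}(x)|.
\]
As usual, the probability space may be enlarged by random variables independent
of the observations.

\begin{theorem}\label{t:approx}
Suppose Assumptions \ref{as-1}--\ref{as-3} hold. For all $N,d\ge1$ and
$\varepsilon>0$ there are independent Wiener processes $W_{1,N},\ldots,W_{d,N}$
such that
\begin{equation}\label{e:main}
P\{\Delta_N\ge\varepsilon\}
\le\frac{c_0E|\bxi_1|^3}{\varepsilon^3N^{1/2}}
\le\frac{c_0E\|Z_1\|^3}{\varepsilon^3N^{1/2}\lambda_d^{3/2}},
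\end{equation}
where $c_0=5145$.
\end{theorem}

With $\varepsilon=N^{-1/80}$ and $c_*=c_0E\|Z_1\|^3$, the right side of
\eqref{e:main} equals $c_*N^{-37/80}\lambda_d^{-3/2}$. This is at most the last
term of the second sum below, multiplied by $c_*N^{-1/80}$. We thus obtain
Theorem~2.1 of \citet{FHKS}.

\begin{corollary}\label{c:FHKS}
Suppose Assumptions \ref{as-1}--\ref{as-3} hold. For all $N,d\ge1$ there are
independent Wiener processes $W_{1,N},\ldots,W_{d,N}$ such that
\[
P\{\Delta_N\ge N^{-1/80}\}\le c_*N^{-1/80}
\biggl\{d^{1/12}\biggl(\sum_{\ell=1}^d1/\lambda_\ell\biggr)^{1/8}
+\sum_{j=1}^d1/\lambda_j^{3/2}\biggr\},
\]
where $c_*$ depends only on $E\|Z_1\|^3$.
\end{corollary}

In the arXiv version of \citet{FHKS} the threshold is printed as $N^{1/2-1/80}$,
which is the scale of the sums before division by $N^{1/2}$. Their applications
require the smaller threshold $N^{-1/80}$. Corollary~\ref{c:FHKS} is this stronger
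statement, and it implies the printed one.

We do not claim \eqref{e:main} as a new inequality. For $n$ independent centered
copies of an $\ell_2$--valued vector $Y$, and for fixed $r>0$, \citet{sakhanenko}
constructed Gaussian partial sums whose maximal coordinatewise distance from the
given ones exceeds $r$ with probability at most a constant times
$nE\|Y\|_{\ell_2}^3/r^3$. At the points $x=k/N$ this is the first bound in
\eqref{e:main}, up to the constant. We know his result, which extends to
infinite--dimensional martingales, from Theorem~6 of \citet{GZ}. We have not seen
its proof and cannot exclude that it uses a device similar to \eqref{e:idea}. Our
contribution is the short and complete argument of Appendix~\ref{s:p-approx}.

\section{\bf Change--point detection}\label{s:cp}

Model \eqref{e:model} is the null hypothesis in the problem of testing for a
change in the mean function. Let $\bar X_N$ be the sample mean, and let
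$\hat\lambda_1\ge\hat\lambda_2\ge\cdots$ and $\hat v_1,\hat v_2,\ldots$ be the
eigenvalues and orthonormal eigenfunctions of
\[
\hat{\mathfrak c}_N(t,s)=\frac1N\sum_{i=1}^N
(X_i(t)-\bar X_N(t))(X_i(s)-\bar X_N(s)).
\]
Set $\hat S_j(k)=\hat\lambda_j^{-1/2}\sum_{i=1}^k\la X_i-\bar X_N,\hat v_j\ra$.
The tests of \citet{FHKS} are functionals of
\[
\hat Z_N(u,x)=\frac1{d^{1/2}}\sum_{j=1}^{\lfloor du\rfloor}
\Bigl\{\frac1N\bigl[\hat S_j(\lfloor Nx\rfloor)-x\hat S_j(N)\bigr]^2
-x(1-x)\Bigr\},\quad 0\le u,x\le1.
\]
Define the gaps $\zeta_1=\lambda_1-\lambda_2$ and
$\zeta_j=\min(\lambda_{j-1}-\lambda_j,\lambda_j-\lambda_{j+1})$ for $j\ge2$.

\begin{assumption}\label{d-1}
$d=d(N)\to\infty$.
\end{assumption}

\begin{assumption}\label{d-2}
$\displaystyle d^{-1/2}N^{-1/3}\sum_{j=1}^d\frac1{\lambda_j\zeta_j}\to0$.
\end{assumption}

\begin{theorem}\label{t:cp}
Under Assumptions \ref{as-1}--\ref{as-3}, \ref{d-1} and \ref{d-2}, $\hat Z_N$
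converges weakly in ${\mathcal D}[0,1]^2$ to the centered Gaussian process
$\Gamma$ with
\[
E[\Gamma(u,x)\Gamma(v,y)]=2\min(u,v)\,x^2(1-y)^2,\qquad x\le y.
\]
\end{theorem}

\citet{FHKS} obtain this limit under three further growth conditions, their
Assumptions 3.2--3.4, which come from the rate $N^{-1/80}$. With
Theorem~\ref{t:approx} only the condition that governs the estimation of the
FPC's remains.

\begin{example}
If $Z_1$ is a Brownian motion, then $\lambda_j$ is of order $j^{-2}$ and $\zeta_j$
is of order $j^{-3}$. Assumption~\ref{d-2} becomes $d=o(N^{2/33})$, whereas
Assumption~3.4 of \citet{FHKS} requires $d=o(N^{1/320})$.
\end{example}

\appendix

\section{\bf Proof of Theorem~\ref{t:approx}}\label{s:p-approx}

Let $\bgamma$ be a standard normal vector in $\R^d$, and let $\beta=E|\bxi_1|^3$.
We first record the moments that will be needed.

\begin{lemma}\label{l:mom}
The vectors $\bxi_1$ and $\bgamma$ have the same mean and covariance matrix.
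Moreover, $E|\bgamma|^3\le3\beta$ and $\beta\le\lambda_d^{-3/2}E\|Z_1\|^3$.
\end{lemma}

\begin{proof}
We have $E\la Z_1,v_j\ra=0$ and
$E\la Z_1,v_j\ra\la Z_1,v_k\ra=\lambda_j\la v_j,v_k\ra$, which gives the first
claim. In particular $E|\bxi_1|^2=d$, so Jensen's inequality yields
$E|\bgamma|^3\le(E|\bgamma|^4)^{3/4}=(d^2+2d)^{3/4}\le3d^{3/2}\le3\beta$.
Finally, $|\bxi_1|^2\le\|Z_1\|^2/\lambda_d$ by Bessel's inequality.
\end{proof}

Fix $\sigma>0$. The next lemma supplies the density of the vectors $G_i$ in
\eqref{e:idea}.

\begin{lemma}\label{l:smooth}
There is a continuous probability density $p$ on $\R^d$, vanishing outside
$[-3\sigma,3\sigma]^d$, such that the densities $a(y)=Ep(y-\bxi_1)$ and
$b(y)=Ep(y-\bgamma)$ satisfy
\[
\int|a(y)-b(y)|\,dy\le24\beta/\sigma^3.
\]
\end{lemma}

\begin{proof}
Let $\varphi(t)=\sigma^{-1}\cos^2(\pi t/(2\sigma))$ for $|t|\le\sigma$, and
$\varphi(t)=0$ otherwise. This is a $C^1$ density with $\int\varphi'=0$ and
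$\int_{-\sigma}^{\sigma}(\varphi')^2/\varphi=\pi^2/\sigma^2$. Put
$q(y)=\varphi(y_1)\cdots\varphi(y_d)$, and let $\partial_h=\sum_jh_j\,\partial/\partial y_j$
for $h\in\R^d$. If $T$ has density $q$, the variables $\varphi'(T_j)/\varphi(T_j)$
are independent, with mean $0$ and variance $\pi^2/\sigma^2$. Hence
\[
\int|\partial_hq|=E\biggl|\sum_{j=1}^dh_j\frac{\varphi'(T_j)}{\varphi(T_j)}\biggr|
\le\frac{\pi|h|}{\sigma}.
\]
Take $p=q*q*q$. It is a $C^3$ density with the required support, and
$\partial_h^3p=\partial_hq*\partial_hq*\partial_hq$, so
$\int|\partial_h^3p|\le(\pi|h|/\sigma)^3$. By Taylor's formula,
\[
p(y-h)=p(y)-\partial_hp(y)+\frac12\partial_h^2p(y)
-\frac12\int_0^1(1-t)^2\partial_h^3p(y-th)\,dt.
\]
The first three terms form a quadratic polynomial in $h$, so they have the same
expectation for $h=\bxi_1$ and $h=\bgamma$. The last term has $L^1(dy)$ norm at
most $(\pi|h|/\sigma)^3/6$. Therefore
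\[
\int|a-b|\le\frac{\pi^3}{6\sigma^3}\bigl(\beta+E|\bgamma|^3\bigr)
\le\frac{24\beta}{\sigma^3},
\]
by Lemma~\ref{l:mom} and $\pi^3<36$.
\end{proof}

We now carry out one step of \eqref{e:idea}. The normal vector is produced as the
endpoint of a Wiener path, so no interpolation will be needed later. Let $Q$ be
the law of a standard $d$--dimensional Wiener process on $[0,1]$.

\begin{lemma}\label{l:step}
Let $U$ have density $a$, and let $\theta$ be uniform on $[0,1]$ and independent
of $U$. There is a measurable map $\Phi$ such that, for $(G,w)=\Phi(U,\theta)$,
the vector $G$ has density $p$, the path $w$ has law $Q$, $G$ and $w$ are
independent, and
\[
P\{U\ne G+w(1)\}\le12\beta/\sigma^3.
\]
\end{lemma}

\begin{proof}
Given $U$, set $V=U$ with probability $\min\{1,b(U)/a(U)\}$, and otherwise draw
$V$ from the density proportional to $(b-a)^+$. The second case has probability
\[
\int(a-b)^+=\int(b-a)^+=\frac12\int|a-b|\le12\beta/\sigma^3,
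\]
and $V$ has density $\min(a,b)+(b-a)^+=b$.

Since $b(y)=\int p(y-f(1))\,Q(df)>0$, we can next draw $w$ from the probability
measure $b(V)^{-1}p(V-f(1))\,Q(df)$. Put $G=V-w(1)$. The law of $(V,w)$ is
$p(y-f(1))\,dy\,Q(df)$, and the substitution $g=y-f(1)$ shows that the law of
$(G,w)$ is $p(g)\,dg\,Q(df)$.

These draws define a probability kernel from $\R^d$ to a Polish space. Every such
kernel can be realized as a measurable function of its argument and an
independent uniform variable \citep[Lemma 3.22]{kallenberg}. This function is
$\Phi$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:approx}]
Take $\sigma=\varepsilon N^{1/2}/7$. Let $G_0$ have density $p$ and let
$\theta_1,\ldots,\theta_N$ be uniform on $[0,1]$, all independent of each other
and of the observations. Define
\[
(G_k,w_k)=\Phi(G_{k-1}+\bxi_k,\theta_k),\qquad 1\le k\le N.
\]
We claim that $w_1,\ldots,w_k,G_k$ are independent, that each $w_i$ has law $Q$,
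and that $G_k$ has density $p$. This holds for $k=0$; assume it for $k-1$. The
variables $w_1,\ldots,w_{k-1},G_{k-1}$ are functions of $G_0$ and of
$(\bxi_i,\theta_i)$, $i<k$, so $w_1,\ldots,w_{k-1},G_{k-1},\bxi_k,\theta_k$ are
independent. Thus $G_{k-1}+\bxi_k$ has density $a$, Lemma~\ref{l:step} applies,
and $(G_k,w_k)$ is independent of $(w_1,\ldots,w_{k-1})$. This proves the claim.

Joining $w_1,\ldots,w_N$ end to end therefore gives a standard $d$--dimensional
Wiener process $W=(W_1,\ldots,W_d)^T$ on $[0,N]$. The processes
$W_{j,N}(x)=N^{-1/2}W_j(Nx)$ are independent Wiener processes on $[0,1]$.

Let $A$ be the event that, for every $1\le k\le N$,
\[
G_{k-1}+\bxi_k=G_k+w_k(1)\qquad\text{and}\qquad\sup_{0\le t\le1}|w_k(t)|<\sigma.
\]
On $A$, for $0\le s\le N$ and $k=\lfloor s\rfloor$,
\[
\sum_{i=1}^k\bxi_i-W(s)=(G_k-G_0)-(W(s)-W(k)).
\]
Almost surely, every coordinate of the right side is smaller than
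$6\sigma+\sigma$ in absolute value, and so $\Delta_N<\varepsilon$. Doob's
inequality for the submartingale $|w_k(t)|^3$ gives
$P\{\sup_t|w_k(t)|\ge\sigma\}\le E|\bgamma|^3/\sigma^3\le3\beta/\sigma^3$.
Together with Lemma~\ref{l:step}, this yields
\[
P\{\Delta_N\ge\varepsilon\}\le P(A^c)\le\frac{15N\beta}{\sigma^3}
=\frac{5145\,\beta}{\varepsilon^3N^{1/2}}.
\]
The second inequality in \eqref{e:main} follows from Lemma~\ref{l:mom}.
\end{proof}

\section{\bf Proof of Theorem~\ref{t:cp}}\label{s:p-cp}

We follow the plan of \citet{FHKS}, passing from the estimated FPC's to the true
ones and then to Brownian bridges. The first lemma explains why their additional
assumptions can be dropped. Put $T_d=\sum_{j=1}^d1/(\lambda_j\zeta_j)$.

\begin{lemma}\label{l:rate}
Under the assumptions of Theorem~\ref{t:cp}, $r_N=d/(\lambda_dN^{1/3})\to0$, and
the Wiener processes can be chosen so that $d^{1/2}\Delta_N=o_P(1)$.
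\end{lemma}

\begin{proof}
Let $\tau=\sum_j\lambda_j=E\|Z_1\|^2$. Since $\zeta_j\le\lambda_j\le\tau/j$, we
have both $T_d\ge\lambda_d^{-2}$ and $T_d\ge d^3/(3\tau^2)$. Taking the geometric
mean gives $d/\lambda_d\le\sqrt3\,\tau d^{-1/2}T_d=o(N^{1/3})$. For
$\varepsilon=d^{-1/2}r_N^{1/4}$, the right side of \eqref{e:main} is
$c_0E\|Z_1\|^3r_N^{3/4}$, which tends to $0$.
\end{proof}

Let $x_N=\lfloor Nx\rfloor/N$ and $V_j(x)=S_{j,N}(x)-x_NS_{j,N}(1)$.

\begin{lemma}\label{l:est}
Under the assumptions of Theorem~\ref{t:cp},
\[
\frac1{d^{1/2}}\sum_{j=1}^d\sup_{0\le x\le1}
\Bigl|\frac1N\bigl[\hat S_j(\lfloor Nx\rfloor)-x\hat S_j(N)\bigr]^2-V_j^2(x)\Bigr|
=o_P(1).
\]
\end{lemma}

\begin{proof}
Put $U_N(x)=N^{-1/2}(\sum_{i\le Nx}Z_i-x_N\sum_{i\le N}Z_i)$. Since
$\hat S_j(N)=0$, the two terms to be compared are
$\la U_N(x),\hat v_j\ra^2/\hat\lambda_j$ and $\la U_N(x),v_j\ra^2/\lambda_j$. By
Doob's inequality, $\sup_x\|U_N(x)\|=O_P(1)$.

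Let $\rho$ be the norm of $\hat{\mathfrak c}_N-{\mathfrak c}$ in $L^2([0,1]^2)$.
We have
$\hat{\mathfrak c}_N-{\mathfrak c}=N^{-1}\sum_iY_i-\bar Z_N\otimes\bar Z_N$, where
$Y_i=Z_i\otimes Z_i-{\mathfrak c}$ and $\bar Z_N=N^{-1}\sum_iZ_i$. Symmetrization
and Jensen's inequality give
\[
E\Bigl\|\sum_{i=1}^NY_i\Bigr\|^{3/2}
\le2^{3/2}E\Bigl(\sum_{i=1}^N\|Y_i\|^2\Bigr)^{3/4}
\le2^{3/2}NE\|Y_1\|^{3/2},
\]
and the last expectation is finite by Assumption~\ref{as-2}. Also
$\|\bar Z_N\|^2=O_P(1/N)$. Hence $\rho=O_P(N^{-1/3})$, and
$P\{\rho\le\lambda_d/2\}\to1$ by Lemma~\ref{l:rate}.

Lemmas 2.2 and 2.3 of \citet{HK} state that $|\hat\lambda_j-\lambda_j|\le\rho$ and
$\min_\pm\|\hat v_j\pm v_j\|\le2\sqrt2\,\rho/\zeta_j$. When $\rho\le\lambda_d/2$,
it follows for $j\le d$ that
\[
\biggl|\frac{\la U_N(x),\hat v_j\ra^2}{\hat\lambda_j}
-\frac{\la U_N(x),v_j\ra^2}{\lambda_j}\biggr|
\le\|U_N(x)\|^2\biggl(\frac{2\rho}{\lambda_j^2}
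+\frac{4\sqrt2\,\rho}{\lambda_j\zeta_j}\biggr)
\le\frac{8\rho\|U_N(x)\|^2}{\lambda_j\zeta_j}.
\]
The quantity in the lemma is thus $O_P(d^{-1/2}N^{-1/3}T_d)=o_P(1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:cp}]
Take the Wiener processes of Lemma~\ref{l:rate}. Then
$B_j(x)=W_{j,N}(x)-xW_{j,N}(1)$, $1\le j\le d$, are independent Brownian bridges,
and
\[
\max_j\sup_x|V_j(x)-B_j(x)|\le e_N:=2\Delta_N+N^{-1}\max_j|W_{j,N}(1)|.
\]
Lemma~\ref{l:rate} gives $d^{1/2}e_N=o_P(1)+O_P(d/N)=o_P(1)$. Consequently,
\[
\frac1{d^{1/2}}\sum_{j=1}^d\sup_x|V_j^2(x)-B_j^2(x)|
\le d^{1/2}e_N\Bigl(e_N+\frac2d\sum_{j=1}^d\sup_x|B_j(x)|\Bigr)=o_P(1).
\]
By this and Lemma~\ref{l:est}, $\hat Z_N(u,x)$ is uniformly within $o_P(1)$ of
$d^{-1/2}\sum_{j\le du}\eta_j(x)$, where $\eta_j(x)=B_j^2(x)-x(1-x)$.

The $\eta_j$ are independent, identically distributed and centered, with
$\eta_j(0)=0$ and $E\eta_j(x)\eta_j(y)=2x^2(1-y)^2$ for $x\le y$. Their paths are
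H\"older continuous of order $1/4$ with a square integrable constant. Such
processes satisfy the central limit theorem in $C[0,1]$ \citep{jain}. For
independent, identically distributed, centered and square integrable elements of
a separable Banach space, the central limit theorem implies weak convergence of
the polygonal partial sum process to the corresponding Brownian motion
\citep{kuelbs}. Here that Brownian motion is $u\mapsto\Gamma(u,\cdot)$. The
polygonal and step processes differ by at most
$d^{-1/2}\max_{j\le d}\sup_x|\eta_j(x)|=o_P(1)$, which completes the proof.
\end{proof}

\end{document}
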